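\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,enumerate}
\let\proof\relax
\let\endproof\relax
\usepackage{amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lexl}{<_{\mathrm{lex}}}

\title{Flow Games with Public Arcs:\\A Short Proof for the Nucleolus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for the Nucleolus of Flow Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a simple flow game with public arcs, each player owns one arc of a unit capacity network, and the remaining arcs are open to all coalitions.
Lu, Xiao and Fang recently proved that the nucleolus of every such game is computable in polynomial time.
We give a short proof of their theorem.
To each pair of vertices of an auxiliary network we attach a round-trip cost, the sum of two minimum cost flow values.
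We show that the nucleolus is the only allocation that lexicographically maximizes the sorted list of these costs.
Since the list has quadratic length, the theorem follows by solving explicit linear programs of polynomial size.
The proof needs no separation oracle and no information about the core or the least core.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cooperative game asks how a group should divide what it earns together.
In the flow games of Kalai and Zemel~\cite{KZ82a,KZ82b}, the players own arcs of a network, and a coalition earns the amount of flow that it can send from the source to the sink.
Some arcs may be public, that is, available to every coalition at no charge.
The game is called simple if all capacities are one.

The core consists of the allocations that pay each coalition at least its value.
The nucleolus of Schmeidler~\cite{Sch69} makes the smallest surplus of a coalition as large as possible, then the second smallest, and so on, and it exists even if the core is empty.
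It is usually computed by the scheme of Maschler et al.~\cite{MPS79}, a sequence of linear programs with exponentially many constraints.
One way to solve these programs is to derive compact formulations from the structure of the least core, as for matching games~\cite{KPT20}.
Another is to separate their constraints, which means finding a coalition of minimum excess outside a given linear subspace~\cite{KT20,EE26}.

For simple flow games without public arcs, Deng et al.~\cite{DFS09} compute the nucleolus in polynomial time, and Kern and Paulusma~\cite{KP09} reduce the constraints to polynomially many.
With general capacities the problem is NP-hard~\cite{DFS09}.
Public arcs can make the core empty~\cite{RMPT96}, and the algorithm of Potters et al.~\cite{PRB06} covers the games in which this does not happen.
Lu, Xiao and Fang~\cite{LXF26} settle the general case by separation.
They prove that least core allocations are nonnegative, recover the subspace of fixed coalitions at each stage by the ellipsoid method, and split the separation problem into two flow problems.
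The harder of these is solved by shortest paths in product graphs modulo several primes.
Games of value one receive a separate argument.

The contribution of this paper is a shorter proof of the theorem of Lu et al.\ that needs none of these steps.
We replace the exponentially long list of excesses by a quadratically long list of \emph{round-trip costs} and prove that both lists have the same lexicographic maximizer (Theorem~\ref{thm:round-trip}).
The new list is written down directly from the network, and each entry is the value of a small linear program.
Thus the algorithm never searches for a coalition, and one argument covers all games.

The algorithmic theorem is due to Lu et al., and we follow them in viewing excesses as flow costs and in passing to the residual network of a minimum cost flow.
Ebert and Ellerbrock~\cite{EE26} similarly encode coalitions as matchings and pass to alternating cycles.
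Lemma~\ref{lem:direction} is the easy direction of Kohlberg's criterion~\cite{Koh71}.
Expressing a cycle through shortest paths to and from one of its vertices is the idea of Horton's algorithm for minimum cycle bases~\cite{Hor87}; see~\cite{GLS03} for directed cycles.
Round-trip distances come from routing~\cite{CW04}, and our linear program for sorted vectors is that of Ogryczak et al.~\cite{OT03,OS06}.
Theorem~\ref{thm:round-trip} resembles the characterization sets of Granot et al.~\cite{GGZ98}, with concave functions in place of single coalitions.
To our knowledge, it is new.

Section~\ref{sec:pre} fixes the notation and records two facts about sorted vectors.
Section~\ref{sec:char} characterizes the nucleolus by round-trip costs, Section~\ref{sec:alg} derives the algorithm, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Cooperative games and solution concepts}

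Let $(N,v)$ be a game with a finite player set $N$ and a function $v:2^N\to\R$ satisfying $v(\emptyset)=0$.
We write $\chi_S$ for the characteristic vector of a set $S$, $\chi_p$ for $\chi_{\{p\}}$, and $x(S)$ for $\sum_{i\in S}x(i)$.
An \emph{allocation} is a vector $x\in\R^N$ with $x(N)=v(N)$, and the \emph{excess} of a coalition $S\subseteq N$ at $x$ is $e(x,S)=x(S)-v(S)$.

For a vector $\alpha$, let $\alpha^\uparrow$ list its entries in non-decreasing order, and let $\lexl$ denote the strict lexicographic order.
Put $\theta(x)=(e(x,S)\mid\emptyset\neq S\subsetneq N)^\uparrow$.
As in~\cite{LXF26}, the \emph{nucleolus} $\eta$ is the unique allocation at which $\theta$ is lexicographically largest.
This point is also called the prenucleolus; Remark~\ref{rem:imputation} covers the version with individual rationality.

\subsection{Our method for the nucleolus}

We compare $\eta$ directly with an arbitrary other allocation, using the following test.

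\begin{lemma}\label{lem:compare}
Let $\alpha$ and $\beta$ be real vectors with the same finite index set, and let $T\in\R$.
Then $\alpha^\uparrow\lexl\beta^\uparrow$ provided that
\begin{enumerate}[(i)]
\item $\alpha_i\leq\beta_i$ for every $i$ with $\beta_i<T$, and
\item $\alpha_j<T\leq\beta_j$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that exactly $k$ entries of $\beta$ are below $T$.
By (i), $\alpha^\uparrow_l\leq\beta^\uparrow_l$ for $l\leq k$.
By (i) and (ii), at least $k+1$ entries of $\alpha$ are below $T$, so $\alpha^\uparrow_{k+1}<T\leq\beta^\uparrow_{k+1}$.
\end{proof}

The next lemma is the only property of the nucleolus that we need.

\begin{lemma}\label{lem:direction}
Let $x\neq\eta$ be an allocation and $z=x-\eta$.
The minimum of $e(\eta,S)$ over the coalitions with $z(S)\neq0$ is attained by a coalition with $z(S)<0$.
\end{lemma}

\begin{proof}
Coalitions with $z(S)\neq0$ exist because $z\neq0$, and they are non-empty and proper because $z(N)=0$.
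Suppose that every minimizer has $z(S)>0$.
Then for small $\epsilon>0$ and $x'=\eta+\epsilon z$, the number $T=\min\{e(x',S)\mid z(S)\neq0\}$ exceeds the minimum at $\eta$.
So each minimizer satisfies $e(\eta,S)<T\leq e(x',S)$.
A coalition with $e(x',S)<T$ has $z(S)=0$, and hence has the same excess at $\eta$ and $x'$.
Lemma~\ref{lem:compare} gives $\theta(\eta)\lexl\theta(x')$, a contradiction.
\end{proof}

\subsection{Simple flow games}

Let $D=(V,E)$ be a directed network with source $s$, sink $t$ and unit capacities; parallel arcs are allowed.
The arcs in a set $N\subseteq E$ are \emph{private}, and those in $N^0=E\setminus N$ are \emph{public}.
In the \emph{simple flow game} $(N,v)$, the value $v(S)$ is the maximum value of an $s$-$t$ flow that uses only arcs of $S\cup N^0$.
As usual, $N^0$ contains no $s$-$t$ path, so that $v(\emptyset)=0$.

Paths and cycles are directed and simple, and a $p$-$p$ path has no arcs.
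We use two textbook facts about flows~\cite{AMO93}.
A feasible maximum flow or minimum cost flow problem with finite integral capacities and integral supplies has an integral optimum.
The vector of out-degrees minus in-degrees of an arc set equals $\chi_p-\chi_q$ if and only if the set is an arc-disjoint union of a $p$-$q$ path and cycles.

\section{A compact characterization of the nucleolus}\label{sec:char}

This section shows that polynomially many flow values determine the nucleolus.
We first change the network so that every coalition is exactly the set of private arcs used by some circulation.
We then define round-trip costs and prove the characterization.

\subsection{Coalitions as circulations}

Construct a digraph $G=(U,A)$ and a vector $c\in\R^A$ from $D$ in three steps.
\begin{enumerate}
\item Replace each private arc $e=(p,q)$ by a path $p,p_e,q_e,q$ through two new vertices, and add a \emph{return arc} $(q_e,p_e)$.
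The arc $(p_e,q_e)$ keeps the name $e$.
\item Subdivide every arc by a new vertex, called a \emph{midpoint}.
The first half of each $e\in N$ keeps the name $e$, so that $N\subseteq A$.
\item Let $c$ be $1$ on the arcs leaving $s$, $-1$ on the arcs entering $s$, and $0$ elsewhere.
Then identify $s$ with $t$.
\end{enumerate}
Every arc of $G$ joins a midpoint and a non-midpoint, and each midpoint has one entering and one leaving arc.
Vectors in $\R^N$ are extended by zero to $A$.
For $w,f\in\R^A$, write $w(f)=\sum_{a\in A}w(a)f(a)$, and let $f_N$ be the restriction of $f$ to $N$.
Let $\F$ be the set of circulations in $G$ with values in $\{0,1\}$.

\begin{lemma}\label{lem:circulation}
For every $x\in\R^N$ and $S\subseteq N$,
\[
e(x,S)=\min\{x(f)-c(f)\mid f\in\F,\ f_N=\chi_S\}.
\]
\end{lemma}

\begin{proof}
We show that $v(S)$ is the maximum of $c(f)$ over these circulations.
The members of $\F$ correspond to the $\{0,1\}$-valued $s$-$t$ flows in the network obtained after Step~1, and $c(f)$ is the flow value, which may be negative.
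In such a flow, the arcs $(p,p_e)$ and $(q_e,q)$ carry the same amount, namely $f(e)$ minus the flow on the return arc.
So if $f_N=\chi_S$, we obtain a flow of value $c(f)$ in $D$ that uses only $S\cup N^0$.
Conversely, take an integral maximum flow on $S\cup N^0$, route it along the new paths, and send one unit around the cycle $p_e,q_e,p_e$ for each unused $e\in S$.
This gives $f\in\F$ with $f_N=\chi_S$ and $c(f)=v(S)$.
\end{proof}

\subsection{Round-trip costs}

For $p,q\in U$, let $\F_{pq}$ be the set of $f\in\{0,1\}^A$ whose vector of outflows minus inflows is $\chi_p-\chi_q$.
In particular, $\F_{pp}=\F$.
Let $I$ be the set of ordered pairs $(p,q)$ for which $\F_{pq}$ and $\F_{qp}$ are both non-empty, that is, for which $p$ and $q$ lie in the same strongly connected component of $G$.
For $(p,q)\in I$ and $x\in\R^N$, define
\[
d_{pq}(x)=\min\{x(f)-c(f)\mid f\in\F_{pq}\},\qquad h_{pq}(x)=d_{pq}(x)+d_{qp}(x).
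\]
We call $h_{pq}(x)$ a \emph{round-trip cost} and write $h(x)=(h_{pq}(x))_{(p,q)\in I}$.

\begin{theorem}\label{thm:round-trip}
Every allocation $x\neq\eta$ satisfies $h(x)^\uparrow\lexl h(\eta)^\uparrow$.
\end{theorem}

\begin{proof}
Let $z=x-\eta$ and $w=\eta-c$, so that a vector $f$ costs $w(f)$ at $\eta$ and $w(f)+z(f)$ at $x$.
Take the coalition given by Lemma~\ref{lem:direction}, and a circulation $f^*$ that attains its excess at $\eta$ in Lemma~\ref{lem:circulation}.
A cheaper circulation belongs to a coalition of smaller excess, so
\begin{equation}\label{eq:fstar}
z(f^*)<0,\qquad\text{and}\qquad z(f)=0\ \text{ for all } f\in\F \text{ with } w(f)<w(f^*).
\end{equation}
Let $f^0$ minimize $w$ over $\F$, and put $\mu=w(f^0)$ and $\tau=w(f^*)-\mu\geq0$.

\smallskip\noindent\emph{The residual network.}
Obtain $R$ from $G$ by reversing the arcs with $f^0(a)=1$, and obtain $\bar w,\bar z$ from $w,z$ by changing signs on these arcs.
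On a walk, $\bar w$ and $\bar z$ are summed with multiplicity, and we call $\bar w$ the length.
For a set $J$ of arcs of $R$, let $f^J\in\{0,1\}^A$ differ from $f^0$ exactly on $J$.
Then
\[
w(f^J)=\mu+\bar w(J),\qquad z(f^J)=z(f^0)+\bar z(J),
\]
and $f^J\in\F_{pq}$ if and only if $J$ is an arc-disjoint union of a $p$-$q$ path and cycles of $R$.
By the choice of $f^0$, no cycle of $R$ has negative length.
Hence $d_{pq}(\eta)=\mu+\bar w(P_{pq})$, where $P_{pq}$ is a fixed shortest $p$-$q$ path in $R$.
If $W_{pq}$ denotes the closed walk $P_{pq}$ followed by $P_{qp}$, then
\begin{equation}\label{eq:at-eta}
h_{pq}(\eta)=2\mu+\bar w(W_{pq})\geq2\mu.
\end{equation}
If $\tau=0$, then $h_{pp}(x)\leq2(w(f^*)+z(f^*))<2\mu$ for any vertex $p$, and the theorem follows from~\eqref{eq:at-eta}.
So assume $\tau>0$.
Then $z(f^0)=0$ by~\eqref{eq:fstar}, and
\begin{equation}\label{eq:short}
\bar z(W)=0\quad\text{for every closed walk $W$ in $R$ with }\bar w(W)<\tau.
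\end{equation}
Indeed, $W$ splits into cycles of nonnegative length.
Each such cycle $C$ therefore has length below $\tau$, and~\eqref{eq:fstar} applies to $f^C$.
Moreover, if a closed walk $W$ in $R$ consists of a $p$-$q$ path $P$ and a $q$-$p$ path $P'$, then $f^P\in\F_{pq}$ and $f^{P'}\in\F_{qp}$ show that $(p,q)\in I$ and
\begin{equation}\label{eq:at-x}
h_{pq}(x)\leq2\mu+\bar w(W)+\bar z(W).
\end{equation}
We now apply Lemma~\ref{lem:compare} with $\alpha=h(x)$, $\beta=h(\eta)$ and $T=2\mu+\tau$.

\smallskip\noindent\emph{Condition (i).}
If $h_{pq}(\eta)<T$, then $\bar w(W_{pq})<\tau$ by~\eqref{eq:at-eta}, so $\bar z(W_{pq})=0$ by~\eqref{eq:short}.
Taking $W=W_{pq}$ in~\eqref{eq:at-x} gives $h_{pq}(x)\leq h_{pq}(\eta)$.

\smallskip\noindent\emph{Condition (ii).}
The arcs on which $f^*$ and $f^0$ differ split into cycles of $R$ with total length $\tau$ and total $\bar z$-value $z(f^*)<0$.
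One of them, say $C$, has $\bar z(C)<0$, and its length is at most $\tau$.
Fix a non-midpoint $r$ on $C$.
Taking $W=C$ in~\eqref{eq:at-x} gives $h_{ru}(x)<T$ for every vertex $u\neq r$ of $C$.
It remains to find such a vertex with $h_{ru}(\eta)\geq T$.

Suppose that there is none.
Then $\bar w(W_{ru})<\tau$ for every vertex $u$ of $C$, trivially so for $u=r$.
Put $\phi(u)=\bar z(P_{ru})$.
By~\eqref{eq:short}, $\bar z(P_{ur})=-\phi(u)$.
Cut $C$ at its non-midpoints into segments of two arcs, and consider a segment $K$ that runs from $p$ through a midpoint $u$ to $q$.
Since $f^0$ is a circulation, both arcs at $u$ were reversed or neither was.
Hence in $R$ the only way into $u$ is from $p$, and the only way out is to $q$.
The closed walk formed by $P_{rp}$, $K$ and $P_{qr}$ therefore has length $\bar w(W_{ru})<\tau$, and~\eqref{eq:short} yields
\[
\bar z(K)=\phi(q)-\phi(p).
\]
Summing over the segments gives $\bar z(C)=0$, a contradiction.
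\end{proof}

\section{A polynomial-time algorithm for the nucleolus}\label{sec:alg}

We now deduce the theorem of Lu et al.~\cite{LXF26}.
Nothing is assumed about the core or about $v(N)$.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given $D$, $s$, $t$ and $N$, computes the nucleolus of the simple flow game $(N,v)$.
\end{theorem}

Subsection~\ref{sec:formulas} expresses round-trip costs and sorting by linear programs, and Subsection~\ref{sec:proof} combines these programs.

\subsection{Two linear programming formulas}\label{sec:formulas}

By the integrality of flows, the condition $f\in\{0,1\}^A$ in the definition of $d_{pq}(x)$ can be relaxed to $0\leq f\leq1$.
By linear programming duality, $d_{pq}(x)$ is then the maximum of $\pi(p)-\pi(q)+y(A)$ over all $\pi\in\R^U$ and $y\in\R^A$ with
\begin{equation}\label{eq:dual}
y(a)\leq0,\qquad \pi(i)-\pi(j)+y(a)\leq x(a)-c(a)\qquad\text{for all } a=(i,j)\in A.
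\end{equation}
These constraints are linear in $(x,\pi,y)$ jointly.

Next, let $m=|I|$, $\beta\in\R^I$ and $1\leq k\leq m$.
Following~\cite{OT03}, we have
\begin{equation}\label{eq:k-sum}
\beta^\uparrow_1+\dots+\beta^\uparrow_k=\max\{k\lambda+\gamma(I)\mid\gamma_i\leq0,\ \lambda+\gamma_i\leq\beta_i\text{ for all }i\in I\}.
\end{equation}
To see that the maximum is at most the left side, add the constraints of the $k$ smallest entries and use $\gamma\leq0$.
Equality holds for $\lambda=\beta^\uparrow_k$ and $\gamma_i=\min\{0,\beta_i-\lambda\}$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $\sigma_k(x)$ be the sum of the $k$ smallest entries of $h(x)$, and let $\sigma=(\sigma_1,\dots,\sigma_m)$.
Taking partial sums preserves the lexicographic order.
By Theorem~\ref{thm:round-trip}, $\eta$ is therefore the only allocation that lexicographically maximizes $\sigma$.

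Let $Q$ be the polyhedron in the variables $x,\pi,y,\delta,\lambda,\gamma,\xi$ defined by the following constraints, for all $(p,q)\in I$ and $1\leq k\leq m$:
\begin{align*}
&x(N)=v(N),\\
&(x,\pi_{pq},y_{pq})\text{ satisfies~\eqref{eq:dual}},&&\delta_{pq}=\pi_{pq}(p)-\pi_{pq}(q)+y_{pq}(A),\\
&\gamma_{k,pq}\leq0,\quad\lambda_k+\gamma_{k,pq}\leq\delta_{pq}+\delta_{qp},&&\xi_k=k\lambda_k+\gamma_k(I).
\end{align*}
Since $G$ has size $O(|V|+|E|)$ and $m\leq|U|^2$, this system can be written down in polynomial time, with one maximum flow computation for $v(N)$.

By the two formulas, every point of $Q$ satisfies $\delta_{pq}\leq d_{pq}(x)$, and hence $\xi_k\leq\sigma_k(x)$ for all $k$.
Choosing optimal solutions in both formulas extends any allocation $x$ to a point of $Q$ with $\xi=\sigma(x)$.
Thus the lexicographic maximum of $\xi$ over $Q$ is $\sigma(\eta)$, and every point attaining it has $x=\eta$.

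The algorithm sets $Q_0=Q$.
For $k=1,\dots,m$, it maximizes $\xi_k$ over $Q_{k-1}$ and obtains $Q_k$ by adding the equation that fixes $\xi_k$ at its optimal value, which is $\sigma_k(\eta)$.
It returns the $x$-part of a point of $Q_m$, and this is $\eta$.

Each $Q_k$ is a non-empty face of $Q$, so it is also obtained by turning some inequalities of $Q$ into equations.
A feasible rational system of linear inequalities has a solution whose encoding length is polynomial in that of the system~\cite[Theorem~10.1]{Sch86}.
Hence one polynomial bounds the encoding lengths of all the values $\sigma_k(\eta)$.
The algorithm therefore solves $m$ explicit linear programs of polynomial size, each in polynomial time~\cite{Kar84}.
\end{proof}

\begin{remark}\label{rem:imputation}
Schmeidler's original definition admits only allocations with $x(e)\geq v(\{e\})$ for all $e\in N$.
If such allocations exist, add these inequalities to $Q$.
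The proof applies to this restricted set without change, since the point $x'$ in Lemma~\ref{lem:direction} lies on the segment between $\eta$ and $x$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The nucleolus of a simple flow game with public arcs is determined by its round-trip costs, and this reduces its computation to explicit linear programs.
The least core is not needed, but it has a short description in the same terms.
By Lemma~\ref{lem:circulation}, $d_{pp}(x)=\min_{S\subseteq N}e(x,S)$.
So maximizing $y(A)$ subject to~\eqref{eq:dual} and $x(N)=v(N)$ is a linear-size extended formulation of the least core program of~\cite{LXF26}.
It does not replace the finer structural description of the least core given there.

The proof of Theorem~\ref{thm:round-trip} uses only Lemma~\ref{lem:circulation} and the subdivision of the arcs, and it never uses the particular values of $c$.
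Theorem~\ref{thm:main} therefore extends to every game given in the form $v(S)=\max\{c(f)\mid f\in\F,\ f_N=\chi_S\}$ by a digraph and a rational vector $c$.

We have aimed at a short proof and claim no improvement in running time.
It would be interesting to know whether round-trip costs lead to the combinatorial algorithm that Lu et al.\ ask for.

\begin{thebibliography}{99}

\bibitem{AMO93}
Ahuja, R.K., Magnanti, T.L., Orlin, J.B.: Network Flows: Theory, Algorithms, and Applications. Prentice Hall (1993)

\bibitem{CW04}
Cowen, L.J., Wagner, C.G.: Compact roundtrip routing in directed networks. J. Algorithms \textbf{50}(1), 79--95 (2004)

\bibitem{DFS09}
Deng, X., Fang, Q., Sun, X.: Finding nucleolus of flow game. J. Comb. Optim. \textbf{18}(1), 64--86 (2009)

\bibitem{EE26}
Ebert, D., Ellerbrock, A.: Nucleolus computation by non-zero-constrained optimization. arXiv:2605.29571 (2026)

\bibitem{GLS03}
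Gleiss, P.M., Leydold, J., Stadler, P.F.: Circuit bases of strongly connected digraphs. Discuss. Math. Graph Theory \textbf{23}(2), 241--260 (2003)

\bibitem{GGZ98}
Granot, D., Granot, F., Zhu, W.R.: Characterization sets for the nucleolus. Int. J. Game Theory \textbf{27}(3), 359--374 (1998)

\bibitem{Hor87}
Horton, J.D.: A polynomial-time algorithm to find the shortest cycle basis of a graph. SIAM J. Comput. \textbf{16}(2), 358--366 (1987)

\bibitem{KZ82a}
Kalai, E., Zemel, E.: Generalized network problems yielding totally balanced games. Oper. Res. \textbf{30}(5), 998--1008 (1982)

\bibitem{KZ82b}
Kalai, E., Zemel, E.: Totally balanced games and games of flow. Math. Oper. Res. \textbf{7}(3), 476--478 (1982)

\bibitem{Kar84}
Karmarkar, N.: A new polynomial-time algorithm for linear programming. Combinatorica \textbf{4}(4), 373--395 (1984)

\bibitem{KP09}
Kern, W., Paulusma, D.: On the core and $f$-nucleolus of flow games. Math. Oper. Res. \textbf{34}(4), 981--991 (2009)

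\bibitem{Koh71}
Kohlberg, E.: On the nucleolus of a characteristic function game. SIAM J. Appl. Math. \textbf{20}(1), 62--66 (1971)

\bibitem{KPT20}
K\"onemann, J., Pashkovich, K., Toth, J.: Computing the nucleolus of weighted cooperative matching games in polynomial time. Math. Program. \textbf{183}, 555--581 (2020)

\bibitem{KT20}
K\"onemann, J., Toth, J.: A general framework for computing the nucleolus via dynamic programming. In: SAGT 2020. arXiv:2005.10853 (2020)

\bibitem{LXF26}
Lu, T., Xiao, H., Fang, Q.: Flow games with public arcs: the least core and the nucleolus. arXiv:2606.23288 (2026)

\bibitem{MPS79}
Maschler, M., Peleg, B., Shapley, L.S.: Geometric properties of the kernel, nucleolus, and related solution concepts. Math. Oper. Res. \textbf{4}(4), 303--338 (1979)

\bibitem{OS06}
Ogryczak, W., \'Sliwi\'nski, T.: On direct methods for lexicographic min-max optimization. In: Computational Science and Its Applications, ICCSA 2006. Springer (2006)

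\bibitem{OT03}
Ogryczak, W., Tamir, A.: Minimizing the sum of the $k$ largest functions in linear time. Inf. Process. Lett. \textbf{85}(3), 117--122 (2003)

\bibitem{PRB06}
Potters, J., Reijnierse, H., Biswas, A.: The nucleolus of balanced simple flow networks. Games Econ. Behav. \textbf{54}(1), 205--225 (2006)

\bibitem{RMPT96}
Reijnierse, H., Maschler, M., Potters, J., Tijs, S.: Simple flow games. Games Econ. Behav. \textbf{16}(2), 238--260 (1996)

\bibitem{Sch69}
Schmeidler, D.: The nucleolus of a characteristic function game. SIAM J. Appl. Math. \textbf{17}(6), 1163--1170 (1969)

\bibitem{Sch86}
Schrijver, A.: Theory of Linear and Integer Programming. Wiley (1986)

\end{thebibliography}
\end{document}
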